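\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\partial\mathbb{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Ou}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\step}[2]{\par\medskip\noindent\emph{Step #1: #2}\par\nobreak\smallskip\noindent\ignorespaces}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{Shift invariant subspaces in growth spaces via balayage and level sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Limani's description of the shift invariant subspaces generated by Nevanlinna class functions in the growth space of a majorant $w$. Cyclicity follows from one application of the Hahn--Banach theorem: the obstruction is a positive measure in the disc, and a sublevel set of its Poisson balayage has finite $w$-entropy. Permanence of inner factors follows from the maximum principle on a sublevel set of the inner function. The proof uses no decomposition of measures into scales, no corona theorem and no conformal mapping. It also shows that the regularity hypothesis on $w$ in the original theorem can be dropped.
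\end{abstract}

\maketitle

\section{Introduction}

\subsection{Basic notions}
A \emph{majorant} is a continuous non-decreasing function $w\not\equiv0$ on $[0,1]$ such that $w(0)=0$ and $w^\lambda$ is subadditive for some $\lambda>0$. Write $W(z)=w(1-|z|)$. The \emph{growth space} $\G_w$ consists of the analytic functions $g$ in the unit disc $\D$ with $W(z)g(z)\to0$ as $|z|\to1$, and is normed by $\|g\|=\sup_\D W|g|$. We let $[g]$ be the closure in $\G_w$ of the polynomial multiples of $g$, and call $g$ \emph{cyclic} if $[g]=\G_w$.

Let $m$ be normalized Lebesgue measure on $\T$. For a finite measure $\mu$ on $\T$ put
\[
P_z(\zeta)=\frac{1-|z|^2}{|\zeta-z|^2},\qquad P[\mu](z)=\int_{\T}P_z\,d\mu,\qquad H[\mu](z)=\int_{\T}\frac{\zeta+z}{\zeta-z}\,d\mu(\zeta),
\]
where a function $h\in L^1(m)$ is identified with $h\,dm$. If $\mu$ is positive and singular, then $S_\mu=\exp(-H[\mu])$ is the associated singular inner function. Each $f\not\equiv0$ in the Nevanlinna class $\N$ has a canonical factorization
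\begin{equation}\label{fact}
f=\Ou_f\,(S_\mu/S_\nu)\,B_\Lambda .
\end{equation}
Here $\Ou_f$ is a quotient of two bounded outer functions, $B_\Lambda$ is a Blaschke product with zero sequence $\Lambda$, and $\mu,\nu$ are positive singular measures with $\mu\perp\nu$. The Smirnov class $\N_+$ consists of $0$ and the functions with $\nu=0$. See \cite[Chapter II]{Garnett}.

A closed set $E\subset\T$ with $m(E)=0$ has \emph{finite $w$-entropy} if
\[
\int_{\T}\log w(\dist(\zeta,E))\,dm(\zeta)>-\infty .
\]
Finite unions of such sets again have finite $w$-entropy. Given a finite positive singular measure $\mu$, we may therefore choose sets $E_1\subset E_2\subset\cdots$ of finite $w$-entropy such that $\mu(E_n)$ tends to the supremum of $\mu$ over all sets of finite $w$-entropy. Then
\begin{equation}\label{PC}
\mu=\mu_P+\mu_C,\qquad \mu_P=\mu|_{\bigcup_nE_n},
\end{equation}
and $\mu_C$ vanishes on every set of finite $w$-entropy.

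\subsection{Previous work}
For $w(t)=t^\alpha$, the sets of finite $w$-entropy are the Beurling--Carleson sets. In the corresponding Bergman spaces, Korenblum \cite{K77,K81} and Roberts \cite{Roberts} showed that $S_\mu$ is cyclic exactly when $\mu$ vanishes on all these sets. Korenblum used premeasures and a linear program, a method extended to other weights by Hanine \cite{Hanine}. Roberts used a decomposition of $\mu$ into scales and the corona theorem. Generators in $\N$ were studied by Berman, Brown and Cohn \cite{BBC} and by Hedenmalm, Korenblum and Zhu \cite{HKZ}.

Limani \cite{Limani} described $[f]$ for all $f\in\G_w\cap\N$ when $w$ is a majorant satisfying
\begin{equation}\tag{$A_1$}\label{A1}
\log\frac1{w(t^2)}\asymp\log\frac1{w(t)},\qquad 0<t<1.
\end{equation}
The cyclicity half of that proof adapts Roberts' method. The other half, known as the permanence property, follows \cite{BBC}: it transfers $S_\mu$ conformally to a smooth subdomain of $\D$, using Kellogg's theorem and a formula for the singular factor of a composition.

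The simplest earlier proof of the cyclicity half that we know is due to Bergqvist, Limani and Malman \cite{BLM}. They replace the corona theorem by explicit outer functions, but still need a dyadic grid adapted to $w$, the Roberts decomposition, and Poisson estimates summed over the scales. They do not reprove permanence. In a related weighted problem, Malman \cite{Malman} combines Korenblum's linear program with the mass distribution theorem of \cite{BM}, and obtains permanence by the method of \cite{BBC}.

\subsection{Main result}
We prove the following statement. Under the additional hypothesis \eqref{A1}, it is \cite[Theorem 1.1]{Limani}.

\begin{thm}\label{main}
Let $w$ be a majorant. Let $f\in\G_w\cap\N$ have the factorization \eqref{fact}, and decompose $\mu$ as in \eqref{PC}. Then:
\begin{enumerate}
\item[(i)] $[f]=[B_\Lambda S_{\mu_P}]$, and $[f]\cap\N_+\subseteq B_\Lambda S_{\mu_P}\N_+$.
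\item[(ii)] $S_\nu$ is cyclic in $\G_w$.
\end{enumerate}
In particular, $[f]$ and the pair $(\Lambda,\mu_P)$ determine each other, and $f$ is cyclic if and only if it equals $\Ou_fS_{\mu_C}/S_\nu$ up to a unimodular constant.
\end{thm}

For cyclicity we look for a bounded function $h$, with the same mass as $\mu$, such that $P[h]-P[\mu]$ lies below a small multiple of $\log(1/W)$. Outer functions $\exp H[h]$ of this kind are also the approximants in \cite{BLM}, but we do not construct $h$. If there is no such $h$, separation gives a measure in $\D$, and a sublevel set of its balayage is a set of finite $w$-entropy charged by $\mu$. Korenblum's linear program is already a duality argument, carried out on arcs after discretization. Duality between harmonic majorants and Poisson balayage is used for interpolation problems in \cite{HMNT}. What is new here, to our knowledge, is that the balayage itself exhibits the exceptional set.

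For permanence we use an outer function built from a distance function, as in \cite{Carleson,BBC,Limani}, but we work on the set $\{|S_\mu|<1/e\}$, where the maximum principle suffices. Estimating on level sets of an inner function is familiar from the theory of model spaces \cite{Cohn}. Unbounded generators are handled with fractional powers, an idea from \cite{K81,Limani}. A single limit replaces the continuity argument of \cite{Limani}.

Besides the canonical factorization and basic real, complex and functional analysis, we quote only the Hardy--Littlewood weak type inequality. Under \eqref{A1} even that is unnecessary.

\subsection{Organization and conventions}
Section \ref{sec:cyc} treats cyclicity and Section \ref{sec:perm} treats permanence. The two are combined in Section \ref{sec:main}, which ends with remarks on the hypotheses.

Subadditivity forces $w(t)>0$ for $t>0$. Multiplying $w$ by a constant changes nothing in Theorem \ref{main}, so we assume $w(1)=1/e$, and we set $w(t)=1/e$ for $t>1$. Put
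\[
\phi(t)=\log\frac1{w(t)},\qquad \Phi(z)=\phi(1-|z|)=\log\frac1{W(z)} .
\]
Then $\phi\ge1$, $\phi$ is non-increasing, and $\phi(0+)=\infty$. For $t\le1\le K$, subadditivity gives $w^\lambda(t)\le\lceil K\rceil w^\lambda(t/K)$. Since $\phi$ is constant on $[1,\infty)$, it follows that
\begin{equation}\label{doub}
\phi(t/K)\le\phi(t)+\lambda^{-1}\log(2K),\qquad t>0,\quad K\ge1 .
\end{equation}
In particular, comparable distances define the same sets of finite $w$-entropy. We use the Euclidean distance.

Splitting $\D$ into a compact disc and a thin annulus gives the following convergence test.
\begin{itemize}
\item[(C)] If $g_n\in\G_w$, $g_n\to g$ locally uniformly, and $W(z)g_n(z)\to0$ as $|z|\to1$ uniformly in $n$, then $g_n\to g$ in $\G_w$.
\end{itemize}
Taking Fej\'er means of a Taylor series does not increase the maximum modulus on any circle $|z|=r$. So (C) shows that the polynomials are dense in $\G_w$, and that $gH^\infty\subseteq[g]$ for all $g\in\G_w$. Also, multiplication by an $H^\infty$ function is continuous on $\G_w$. We use these three facts freely.

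\section{Cyclic bounded functions}\label{sec:cyc}

The goal of this section is the following quantitative form of cyclicity.

\begin{thm}\label{cyc}
Let $u\in H^\infty$ have no zeros, and suppose that its singular measure vanishes on all sets of finite $w$-entropy. Then there are $q_\eps\in H^\infty$, $0<\eps\le1/2$, such that $|uq_\eps|\le W^{-\eps}$ in $\D$ and $uq_\eps\to1$ in $\G_w$ as $\eps\to0$. In particular, $u$ is cyclic.
\end{thm}

\subsection{Separation and balayage}
The measure in the next proposition need not be singular.

\begin{prop}\label{dual}
Let $\rho$ be a finite positive measure on $\T$ which vanishes on all sets of finite $w$-entropy, and let $\eps>0$. Then there is a non-negative $h\in L^\infty(m)$ such that $\int h\,dm=\rho(\T)$ and
\[
P[h]-P[\rho]\le\eps\Phi\quad\text{in }\D .
\]
\end{prop}

\begin{proof}
Let $\mathcal H$ be the set of non-negative $h\in L^\infty(m)$ with $\int h\,dm=\rho(\T)$. Suppose that no $h\in\mathcal H$ satisfies the inequality. We shall find a set of finite $w$-entropy charged by $\rho$.

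\step{1}{The separating measure.}
Let $C_0(\D)$ be the space of real continuous functions on $\D$ which tend to $0$ at $\T$, with the supremum norm. Consider the convex set
\[
\mathcal K=\{k\in C_0(\D):\ k\Phi\ge P[h]-P[\rho]\ \text{ for some }h\in\mathcal H\}.
\]
For $h\in\mathcal H$ and $n\ge1$ it contains $k_{h,n}=\max(P[h]-P[\rho],-n)/\Phi$, because the numerator is bounded and $\Phi\to\infty$ at $\T$. By assumption, $\mathcal K$ misses the open ball of radius $\eps$ about $0$. The Hahn--Banach and Riesz representation theorems give a finite real measure $\tau$ on $\D$ with $\int k\,d\tau\ge1$ for all $k\in\mathcal K$. Since $\mathcal K$ is stable under adding non-negative elements of $C_0(\D)$, the measure $\tau$ is positive.

Put $d\sigma=d\tau/\Phi$, so that $\sigma(\D)\le\int\Phi\,d\sigma<\infty$. The Poisson balayage of $\sigma$ is
\[
b(\zeta)=\int_\D P_z(\zeta)\,d\sigma(z)\in[0,\infty],\qquad\zeta\in\T .
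\]
It belongs to $L^1(m)$, and it is lower semicontinuous by Fatou's lemma. Letting $n\to\infty$ in $\int k_{h,n}\,d\tau\ge1$, we get $\int P[h]\,d\sigma\ge1+\int P[\rho]\,d\sigma$ by monotone convergence. By Tonelli's theorem this says that
\[
\int_{\T}bh\,dm\ge1+\int_{\T}b\,d\rho,\qquad h\in\mathcal H .
\]
The infimum of the left side over $\mathcal H$ is $\alpha\rho(\T)$, where $\alpha$ is the essential infimum of $b$ with respect to $m$. Hence $\int b\,d\rho<\alpha\rho(\T)$, and there is $0<\beta<\alpha$ such that
\[
E=\{\zeta\in\T: b(\zeta)\le\beta\}
\]
satisfies $\rho(E)>0$. The set $E$ is closed, and $m(E)=0$ because $\beta<\alpha$.

\step{2}{The entropy of $E$.}
Choose $K\ge1$ so large that $\delta=\alpha-(1+1/K)^2\beta>0$. Fix $\zeta\in\T$ with $b(\zeta)\ge\alpha$, let $\xi\in E$ be nearest to $\zeta$, and put $d=|\zeta-\xi|$. If $1-|z|\ge Kd$, then $|\xi-z|\le(1+1/K)|\zeta-z|$, so $P_z(\zeta)\le(1+1/K)^2P_z(\xi)$. These points $z$ therefore contribute at most $(1+1/K)^2b(\xi)\le\alpha-\delta$ to $b(\zeta)$. Consequently,
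\[
\int_{\{1-|z|<Kd\}}P_z(\zeta)\,d\sigma(z)\ge\delta .
\]
On this domain of integration $\phi(d)\le\phi((1-|z|)/K)$. Thus, for $m$-almost every $\zeta$,
\[
\delta\,\phi(\dist(\zeta,E))\le\int_\D P_z(\zeta)\,\phi\Big(\frac{1-|z|}K\Big)\,d\sigma(z).
\]
Integrating in $\zeta$ and using \eqref{doub}, we obtain
\[
\delta\int_{\T}\phi(\dist(\zeta,E))\,dm(\zeta)\le\int_\D\phi\Big(\frac{1-|z|}K\Big)\,d\sigma(z)<\infty .
\]
So $E$ has finite $w$-entropy, which contradicts $\rho(E)>0$.
\end{proof}

\subsection{Proof of cyclicity}

\begin{proof}[Proof of Theorem \ref{cyc}]
We may assume that $|u|\le1$ and $u(0)>0$. Then $u=\exp(-H[\rho])$, where $\rho\ge0$ is the sum of the singular measure of $u$ and $-\log|u|\,dm$. Sets of finite $w$-entropy are $m$-null, so $\rho$ vanishes on them. Take $h_\eps$ from Proposition \ref{dual} and put $q_\eps=\exp H[h_\eps]\in H^\infty$. Then
\[
(uq_\eps)(0)=1,\qquad |uq_\eps|=\exp(P[h_\eps]-P[\rho])\le W^{-\eps}.
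\]
The functions $uq_\eps$ form a normal family. Each limit $F$ as $\eps\to0$ satisfies $|F|\le1=F(0)$, so $F\equiv1$. Thus $uq_\eps\to1$ locally uniformly. Since $W|uq_\eps|\le W^{1/2}$, (C) gives convergence in $\G_w$.
\end{proof}

\section{Proper shift invariant subspaces}\label{sec:perm}

We next show that a singular factor living on a set of finite $w$-entropy survives approximation in $\G_w$.

\begin{thm}\label{perm}
If $\mu$ is a finite positive measure supported on a set $E$ of finite $w$-entropy, then $[S_\mu]\cap H^\infty\subseteq S_\mu H^\infty$.
\end{thm}

Throughout this section we put
\[
\Omega=\{z\in\D:|S_\mu(z)|<1/e\}=\{z\in\D:P[\mu](z)>1\}.
\]
If $\Omega$ is empty, then $1/S_\mu$ is bounded and there is nothing to prove, so we assume $\Omega\ne\emptyset$.

\subsection{An outer function adapted to the level set}

\begin{lemma}\label{outer}
There is a bounded outer function $G$ with $|G|\le W$ on $\overline\Omega\cap\D$.
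\end{lemma}

\begin{proof}
We first show that $\phi(\dist(\cdot,\Omega))$ is integrable on $\T$, and then build $G$ from this function.

\step{1}{The distance to $\Omega$.}
Let $M(\zeta)=1+\sup_{0\le r<1}P[\mu](r\zeta)$. The Hardy--Littlewood inequality \cite[Chapter I, Sections 4--5]{Garnett} gives $m(\{M>s\})\le C/s$ for all $s>0$, so $\log M\in L^1(m)$. We claim that
\begin{equation}\label{distance}
\dist(\zeta,\Omega)\ge\frac{\dist(\zeta,E)}{36M(\zeta)},\qquad\zeta\in\T\setminus E .
\end{equation}
Put $d=\dist(\zeta,E)$ and $z'=(1-d/2)\zeta$. It suffices to consider points $z\in\Omega$ with $|z-\zeta|<d/2$. For $\xi\in E$ we have $|\xi-z|\ge d/2$, so $|\xi-z'|\le|\xi-z|+d\le3|\xi-z|$. Hence
\[
1<P[\mu](z)\le9\,\frac{1-|z|^2}{1-|z'|^2}\,P[\mu](z')\le\frac{36|z-\zeta|}{d}\,M(\zeta),
\]
which proves \eqref{distance}. By \eqref{doub}, the function $\phi(\dist(\cdot,\Omega))$ is at most $\phi(\dist(\cdot,E))+\lambda^{-1}\log(72M)$ almost everywhere, so it is integrable.

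\step{2}{The function $G$.}
Put $\psi(\zeta)=4\pi\,\phi(\tfrac12\dist(\zeta,\Omega))$, which is integrable by Step 1 and \eqref{doub}, and let $G=\exp(-H[\psi])$. Take $z\in\overline\Omega\cap\D$ and put $t=1-|z|$. The arc $I=\{\zeta\in\T:|\zeta-z|\le2t\}$ has $m(I)\ge t/\pi$. On $I$ we have $P_z\ge1/(4t)$ and $\psi\ge4\pi\phi(t)$. Hence $P[\psi](z)\ge\phi(t)$, that is, $|G(z)|\le W(z)$.
\end{proof}

\subsection{The permanence property}

\begin{proof}[Proof of Theorem \ref{perm}]
Let $Q$ be a polynomial and let $G$ be as in Lemma \ref{outer}. Since $|G|\le W$ in $\Omega$, the function $G(z)Q(z)$ tends to $0$ as $|z|\to1$ within $\Omega$. On $\partial\Omega\cap\D$ we have $|S_\mu|=1/e$, and so $|GQ|\le eW|S_\mu Q|\le e\|S_\mu Q\|$. By the maximum principle, $|GQ|\le e\|S_\mu Q\|$ in $\Omega$. In other words,
\[
|Gg/S_\mu|\le e\|g\|\quad\text{in }\Omega
\]
for $g=S_\mu Q$. Passing to limits, this holds for every $g\in[S_\mu]$. If $g$ is also bounded, then $Gg/S_\mu$ is bounded on $\D\setminus\Omega$ too, because $|S_\mu|\ge1/e$ there. Thus $Gg\in S_\mu H^\infty$. As $G$ is outer, $g\in S_\mu H^\infty$.
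\end{proof}

\section{Proof of the main result}\label{sec:main}

\subsection{Subspaces generated by Nevanlinna functions}

\begin{proof}[Proof of Theorem \ref{main}]
Write $\Ou_f=\Ou_1/\Ou_2$ with $\Ou_1,\Ou_2$ bounded and outer. Then
\[
f=\Theta u/v,\qquad\text{where}\quad\Theta=B_\Lambda S_{\mu_P},\quad u=\Ou_1S_{\mu_C},\quad v=\Ou_2S_\nu .
\]

\step{1}{The denominator.}
Let $E$ have finite $w$-entropy. Since $f$ is a limit of polynomials and $v\in S_{\nu|_E}H^\infty$, the bounded function $vf=\Theta u$ lies in $[S_{\nu|_E}]$. Theorem \ref{perm} gives $\nu|_E\le\mu$, and $\mu\perp\nu$ then forces $\nu(E)=0$. Hence Theorem \ref{cyc} applies to $v$ and to $S_\nu$. This proves (ii).

\step{2}{The equality $[f]=[\Theta]$.}
Theorem \ref{cyc} shows that $u$ is cyclic, so $\Theta\in[\Theta u]=[vf]\subseteq[f]$.

For the converse, take the functions $q_\eps$ which Theorem \ref{cyc} provides for $v$. Fix analytic logarithms of $u$ and $v$, and put
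\[
f_\eps=\Theta\,(u/v)^{1-\eps}\,vq_\eps=\Theta\,u^{1-\eps}v^\eps q_\eps\in\Theta H^\infty .
\]
Then $f_\eps\to f$ locally uniformly as $\eps\to0$. From $|vq_\eps|\le W^{-\eps}$ and $|\Theta|\le|\Theta|^{1-\eps}$ we get
\[
W|f_\eps|\le(W|f|)^{1-\eps}.
\]
The right side tends to $0$ at $\T$, uniformly for $0<\eps\le1/2$. By (C), $f_\eps\to f$ in $\G_w$, so $f\in[\Theta]$.

\step{3}{Permanence.}
Let $0\not\equiv g\in[\Theta]\cap\N_+$. As a locally uniform limit of multiples of $\Theta$, the function $g$ vanishes on $\Lambda$ with at least the prescribed multiplicities. Choose a bounded outer function $\Ou$ with $\Ou g\in H^\infty$. For each set $E_n$ in \eqref{PC} we have $\Ou g\in[\Theta]\subseteq[S_{\mu|_{E_n}}]$. By Theorem \ref{perm}, the singular measure of $g$ dominates each $\mu|_{E_n}$, and hence it dominates $\mu_P$. Therefore $g\in\Theta\N_+$, which completes the proof of (i).

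By (i), $\Theta$ belongs to $[f]$ and divides every inner function in $[f]$, so $[f]$ determines $(\Lambda,\mu_P)$. In particular, $1\in[f]$ if and only if $\Theta$ is constant. This gives the last assertion.
\end{proof}

\subsection{Remarks on the hypotheses}
Under \eqref{A1}, Step 1 of Lemma \ref{outer} needs no maximal function. For $z\in\Omega$ and $\zeta\in\T$, the inequality $P[\mu](z)>1$ gives
\[
\dist(z,E)^2\le2\mu(\T)(1-|z|)\le2\mu(\T)|\zeta-z| .
\]
Hence $\dist(\zeta,\Omega)\ge c\dist(\zeta,E)^2$ for some $c>0$, and \eqref{A1} and \eqref{doub} give the required integrability.

Not every majorant satisfies \eqref{A1}. Let $a_n=2^{-n!}$ and $t_n=a_n^n$, and consider the concave function $w(t)=\sum_{n\ge1}a_n\min(1,t/t_n)$. Then $w(t_n)\ge a_n$, while
\[
w(t_n^2)\le t_n\sum_{k\le n}a_k+\sum_{k>n}a_k\le2a_n^n .
\]
So \eqref{A1} fails, and Theorem \ref{main} covers more weights than \cite[Theorem 1.1]{Limani}.

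Finally, Section \ref{sec:cyc} uses \eqref{doub} only in the weaker form $\phi(t/K)\le C_K\phi(t)$. Theorem \ref{cyc} therefore holds for every continuous non-decreasing weight with $w(0)=0$, positive on $(0,1]$, such that $\phi(t/2)\le C\phi(t)$. If moreover $\int_0^1\phi(t)\,dt=\infty$, then no non-empty set has finite $w$-entropy, and every zero-free bounded function is cyclic. For bounded functions in $\G_w$, this recovers Theorem 1.2 of \cite{BLM}, which goes back to El-Fallah, Kellay and Seip \cite{EKS}.

\end{document}
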